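\documentclass{amsart}

\usepackage{amssymb}
\usepackage{cite}

\def\FF{\mathbb F}
\def\CC{\mathbb C}
\def\Fq{{\mathbb F}_{q^2}}
\def\rank{\mathop{\mathrm{rk}}\nolimits}
\def\diag{\mathop{\mathrm{diag}}\nolimits}
\def\trace{\mathop{\mathrm{tr}}\nolimits}
\def\hgl{\mathcal{HGL}_n(\mathbb{F}_{q^2})}
\def\HH{\mathcal H}
\def\XX{\mathcal X}
\def\bu{\mathbf u}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\one{\mathbf 1}
\newcommand{\inv}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Adjacency preservers on invertible hermitian matrices]{A short proof that adjacency preservers on invertible hermitian matrices are bijective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Orel says that, for $q\geq 4$, every adjacency preserving map on the invertible hermitian matrices over the field with $q^2$ elements is bijective. Equivalently, the graph formed by these matrices is a core. We give a short proof that needs only a Gauss sum and linear algebra. It works for every prime power $q$, including $q=3$. The main point is that, once the maximal cliques with $q$ vertices are counted twice, the least eigenvalue of the graph can be computed exactly.
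\end{abstract}

\maketitle

\section{Introduction}

Let $\hgl$ be the set of invertible $n\times n$ hermitian matrices over the field with $q^2$ elements. Call two matrices \emph{adjacent} if their difference has rank one. This turns $\hgl$ into a graph. Its endomorphisms, the maps that send adjacent pairs to adjacent pairs, are known in matrix theory as \emph{adjacency preservers}. A finite graph that has no endomorphisms besides its automorphisms is a \emph{core}.

The subject goes back to Hua, who described the bijections of various matrix spaces that preserve both adjacency and nonadjacency (see~\cite{wan}). Over a finite field bijectivity can be automatic. Orel proved this first for the space of all hermitian matrices~\cite{orelFFA}. He then showed that $\hgl$ is a core if $q\geq 4$~\cite[Theorem~1.1]{orelI}, and used this to list all its adjacency preservers~\cite{orelII}. He treated $q=2$ in a separate paper~\cite{orelEJC}. We have not found the case $q=3$ in the literature.

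The only earlier proof for $q\geq 4$ that we know of is the one in~\cite{orelI}. It examines the ways in which a retraction could merge cliques. To exclude them it uses the nonexistence of ovoids or spreads in hermitian polar spaces, a theorem of Cameron and Kazanidis~\cite{cameron}, a spectral bound for the chromatic number, the connectedness of each set of matrices with a given determinant, several transitivity lemmas for the unitary group, and a special computation for $q=4$. None of these is needed here, and the restriction on $q$ disappears.

\begin{thm}\label{main}
For every prime power $q$ and every integer $n\geq 2$, each adjacency preserver on $\hgl$ is an automorphism. That is, $\hgl$ is a core.
\end{thm}

Our strategy comes from the work of Roberson on strongly regular graphs~\cite{roberson} and of Godsil, Roberson, Rooney, \v{S}\'amal, and Varvitsiotis on vector colorings~\cite{GRRSV}; see~\cite{GKK} for its recent use on distance-regular graphs. In such graphs an eigenfunction for the least eigenvalue remains one when it is composed with an endomorphism. Lemma~\ref{pullback} is Roberson's argument for this fact, applied to a weighted matrix. The use of weights is familiar from the theta function of Lov\'asz~\cite{lovasz}. As in~\cite{GRRSV}, where a theorem of Ne\v{s}et\v{r}il serves this purpose, connectedness turns a local conclusion into a global one.

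For $q\geq 3$ the graph $\hgl$ has maximal cliques of sizes $q$ and $q-1$~\cite{orelI}, so it lacks the regularity on which those applications rest. The new ingredient is that the weights $2$ and $1$ on the two kinds of cliques make up for this. They produce explicit eigenfunctions (Lemma~\ref{eigen}), whose eigenvalue is the least one (Lemma~\ref{least}). Section~2 fixes the notation and derives the two standard formulas that we need. Theorem~\ref{main} is proved in Section~3.

\section{Notation and auxiliary theorems}

\subsection*{Finite fields}

For $c\in\Fq$ let $\inv{c}:=c^q$, and let $\FF$ be the subfield with $q$ elements. Fix a nontrivial additive character $\psi:\FF\to\CC\setminus\{0\}$. The trace $c\mapsto c+\inv{c}$ maps $\Fq$ onto $\FF$. Hence, for $b\in\Fq$,
\begin{equation}\label{orth}
\sum_{\lambda\in\FF}\psi(\lambda\inv{b}b)=\frac1q\sum_{c\in\Fq}\psi(\inv{b}c+\inv{c}b)=
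\begin{cases} q&\textrm{if } b=0,\\ 0&\textrm{if } b\neq 0.\end{cases}
\end{equation}
The norm $c\mapsto\inv{c}c$ takes each nonzero value in $\FF$ exactly $q+1$ times, so
\begin{equation}\label{norm}
\sum_{c\in\Fq}\psi(\inv{c}c)=1-(q+1)=-q.
\end{equation}

\subsection*{Hermitian matrices}

We write $M^{\ast}$ for the conjugate transpose of a matrix over $\Fq$, and call $M$ \emph{hermitian} if $M^{\ast}=M$. Such a matrix can be written as
\begin{equation}\label{diag}
M=P\diag(1,\ldots,1,0,\ldots,0)P^{\ast}
\end{equation}
with $P$ invertible~\cite[Theorem~4.1]{bose}. In particular, the hermitian matrices of rank at most one are the products $\bu\bu^{\ast}$, where $\bu$ is a column vector. The following Gauss sums are classical.

\begin{lemma}\label{gauss}
Let $M$ be an $m\times m$ hermitian matrix, where $m\geq 1$. Then
\begin{equation}\label{gauss1}
\sum_{\by\in\Fq^m}\psi(\by^{\ast}M\by)=(-q)^{2m-\rank M}.
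\end{equation}
If $M$ is invertible and $\bu\in\Fq^m$, then
\begin{equation}\label{gauss2}
\sum_{\by\in\Fq^m}\psi(\by^{\ast}M\by+\bu^{\ast}\by+\by^{\ast}\bu)=(-q)^{m}\,\psi(-\bu^{\ast}M^{-1}\bu).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{diag}) and (\ref{norm}), the first sum is $(-q)^r(q^2)^{m-r}$, where $r=\rank M$. The substitution $\by\mapsto\by-M^{-1}\bu$ reduces the second sum to the first.
\end{proof}

From now on $n\geq 2$. Let $\HH$ be the additive group of all $n\times n$ hermitian matrices, and let $\XX:=\hgl$. A \emph{line} is a set
$$\ell=\{A+\lambda\bx\bx^{\ast}\ :\ \lambda\in\FF\}\qquad (A\in\HH,\ 0\neq\bx\in\Fq^n).$$
Two distinct matrices lie on a common line exactly when they are adjacent. The lines through $A$ correspond bijectively to the one-dimensional subspaces $\langle\bx\rangle$ of $\Fq^n$, so their number is
$$N:=\frac{q^{2n}-1}{q^2-1}.$$
If $\bx,\by$ are linearly independent and $\lambda,\mu\neq0$, then $\lambda\bx\bx^{\ast}-\mu\by\by^{\ast}$ has rank two. Thus
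\begin{equation}\label{ranktwo}
\rank(B-D)=2\quad\textrm{if $B,D\neq A$ lie on distinct lines through $A$.}
\end{equation}
For $A\in\XX$ we also have the usual formula
\begin{equation}\label{det}
\det(A+\lambda\bx\bx^{\ast})=(1+\lambda\bx^{\ast}A^{-1}\bx)\det A.
\end{equation}

For $C\in\HH$ define a character of $\HH$ by $\chi_C(A):=\psi(\trace(CA))$, where $\trace$ is the matrix trace. If $C\neq 0$, then (\ref{diag}) gives an $\bx$ with $\bx^{\ast}C\bx\neq 0$, and $\chi_C(\lambda\bx\bx^{\ast})=\psi(\lambda\bx^{\ast}C\bx)$ shows that $\chi_C$ is nontrivial. So $C\mapsto\chi_C$ is a bijection onto the set of all characters, and the $\chi_C$ form an orthogonal basis of $\CC^{\HH}$ for the standard inner product. Those with $\rank C\leq 1$ are the functions
$$f_{\bu}(A):=\chi_{\bu\bu^{\ast}}(A)=\psi(\bu^{\ast}A\bu)\qquad(\bu\in\Fq^n).$$
In particular, $f_0$ is the constant function $\one$.

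\subsection*{Graph theory}

Give a line $\ell$ the \emph{weight} $w(\ell):=2$ if $\ell\subseteq\XX$, and $w(\ell):=1$ otherwise. In place of the adjacency matrices of the graphs $\HH$ and $\XX$ we use the operators $S$ on $\CC^{\HH}$ and $T$ on $\CC^{\XX}$ defined by
$$(Sf)(A):=\sum_{\ell\ni A}\ \sum_{B\in\ell}f(B),\qquad (Tf)(A):=\sum_{\ell\ni A}w(\ell)\sum_{B\in\ell\cap\XX}f(B).$$
A function on $\HH$ is restricted to $\XX$ before $T$ is applied to it. The matrix of $T$ has entries $T_{A,B}=\sum_{\ell\ni A,B}w(\ell)$. It is real and symmetric, and
\begin{equation}\label{support}
T_{A,B}\neq 0\quad\Longleftrightarrow\quad\rank(A-B)\leq 1.
\end{equation}
For $f\in\CC^{\XX}$ let $\tilde f\in\CC^{\HH}$ be its extension by zero. Then
\begin{equation}\label{forms}
\langle S\tilde f,\tilde f\rangle=\sum_{\ell}\Big|\sum_{B\in\ell\cap\XX}f(B)\Big|^2,\qquad
\langle Tf,f\rangle=\sum_{\ell}w(\ell)\Big|\sum_{B\in\ell\cap\XX}f(B)\Big|^2.
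\end{equation}

The adjacency matrix of $\HH$ is $S-NI$, so the next lemma restates the known spectrum of the hermitian forms graph (cf.~\cite{BCIM}).

\begin{lemma}\label{spectrum}
If $C\in\HH$ has rank $r$, then $S\chi_C=\sigma_r\chi_C$, where
$$\sigma_1=\frac{N-1}{q}=\frac{q^{2n-1}-q}{q^2-1},\qquad \sigma_r=\sigma_1+\frac{q^{2n-1}+(-q)^{2n-r}}{q+1}.$$
\end{lemma}
\begin{proof}
Since $\chi_C$ is a character, $S\chi_C=\sigma\chi_C$ with $\sigma=\sum_{\langle\bx\rangle}\sum_{\lambda\in\FF}\psi(\lambda\bx^{\ast}C\bx)$. The inner sum is the same for all $q^2-1$ generators of $\langle\bx\rangle$. So (\ref{gauss1}) gives
$$(q^2-1)\sigma=\sum_{\lambda\in\FF}\ \sum_{\bx\neq 0}\psi(\bx^{\ast}\lambda C\bx)=q^{2n}+(q-1)(-q)^{2n-r}-q,$$
which is the stated formula.
\end{proof}

\section{Proofs}

Define the real numbers
$$\theta:=2\sigma_1,\qquad k:=\theta+q^{2n-1}-(-q)^{n-1},\qquad \delta:=\frac{(-q)^{n-1}}{\theta-k},$$
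and note that $k>\theta$. For $\bu\neq 0$ let $g_{\bu}$ be the restriction of $f_{\bu}-\delta\one$ to $\XX$. Let $W\subseteq\CC^{\XX}$ be the span of $\one$ and all $g_{\bu}$. Equivalently, $W$ is spanned by the restrictions of all $f_{\bu}$.

The first lemma explains the choice of weights: on every line, the difference between $T$ and $S$ is a piece of one Gauss sum.

\begin{lemma}\label{eigen}
We have $T\one=k\one$, and $Tg_{\bu}=\theta g_{\bu}$ for all $\bu\neq 0$.
\end{lemma}
\begin{proof}
Fix $A\in\XX$ and any $\bu\in\Fq^n$. We claim that each line $\ell=\{A+\lambda\bx\bx^{\ast}:\lambda\in\FF\}$ satisfies
\begin{equation}\label{oneline}
w(\ell)\sum_{B\in\ell\cap\XX}f_{\bu}(B)-\sum_{B\in\ell}f_{\bu}(B)
=\frac{f_{\bu}(A)}{q}\sum_{\by\in\langle\bx\rangle}\psi(\by^{\ast}A^{-1}\by+\bu^{\ast}\by+\by^{\ast}\bu).
\end{equation}
Put $\alpha:=\bx^{\ast}A^{-1}\bx\in\FF$ and $b:=\bx^{\ast}\bu$. Then $f_{\bu}(A+\lambda\bx\bx^{\ast})=f_{\bu}(A)\psi(\lambda\inv{b}b)$, and the sum on the right is $\sum_{c\in\Fq}\psi(\alpha\inv{c}c+\inv{b}c+\inv{c}b)$. If $\alpha=0$, then $\ell\subseteq\XX$ by (\ref{det}). The left side is then $f_{\bu}(A)\sum_{\lambda}\psi(\lambda\inv{b}b)$, and the claim follows from (\ref{orth}). If $\alpha\neq 0$, then the only singular matrix on $\ell$ is the one with $\lambda=-1/\alpha$, so the left side is $-f_{\bu}(A)\psi(-\inv{b}b/\alpha)$. So is the right side, by (\ref{gauss2}) with $m=1$.

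Now add up (\ref{oneline}) over the lines through $A$. Each nonzero $\by$ occurs once, while $\by=0$ occurs $N$ times. By (\ref{gauss2}) with $M=A^{-1}$,
\begin{align*}
(Tf_{\bu})(A)-(Sf_{\bu})(A)&=\frac{f_{\bu}(A)}{q}\Big(N-1+(-q)^n\psi(-\bu^{\ast}A\bu)\Big)\\
&=\sigma_1f_{\bu}(A)-(-q)^{n-1}.
\end{align*}
We insert $Sf_{\bu}$ from Lemma~\ref{spectrum}. Since $\sigma_0=\sigma_1+q^{2n-1}$, the choice $\bu=0$ gives $T\one=k\one$. For $\bu\neq 0$ we get $Tf_{\bu}=\theta f_{\bu}+(k-\theta)\delta\one$ on $\XX$, that is, $Tg_{\bu}=\theta g_{\bu}$.
\end{proof}

Next we show that all other eigenvalues of $T$ lie between $\theta$ and $k$. This also reproves that $\XX$ is connected, a fact known from~\cite{orelEJC,orelI,orelII}.

\begin{lemma}\label{least}
The matrix $T-\theta I$ is positive semidefinite, and the graph $\XX$ is connected.
\end{lemma}
\begin{proof}
By Lemma~\ref{eigen}, the symmetric matrix $T$ preserves $W$, hence also $W^{\perp}$. It is enough to prove that
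\begin{equation}\label{between}
\theta<\langle Tf,f\rangle<k\qquad\textrm{for every unit vector } f\in W^{\perp}.
\end{equation}
Indeed, then no eigenvalue of $T$ is less than $\theta$, and the only eigenfunctions for $k$ are constant. By (\ref{support}) and $T\one=k\one$, the indicator function of a connected component is such an eigenfunction, so there is only one component.

Let $f\in W^{\perp}$ be a unit vector. Then $\tilde f$ is orthogonal to all $f_{\bu}$, so it is a combination of characters $\chi_C$ with $\rank C\geq 2$. For $r\geq 2$ we have $-q^{2n-3}\leq(-q)^{2n-r}\leq q^{2n-2}$. Therefore Lemma~\ref{spectrum} yields
\begin{equation}\label{Sbound}
\sigma_1+(q-1)q^{2n-3}\leq\langle S\tilde f,\tilde f\rangle\leq\sigma_1+q^{2n-2}.
\end{equation}

\smallskip\noindent{\bf Case 1.} Let $q\geq 3$. Then $\sigma_1<2q^{2n-3}\leq(q-1)q^{2n-3}$ and $2q^{2n-2}<q^{2n-1}-q^{n-1}$. Since $1\leq w\leq 2$, formulas (\ref{forms}) and (\ref{Sbound}) give
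$$\theta<\langle S\tilde f,\tilde f\rangle\leq\langle Tf,f\rangle\leq 2\langle S\tilde f,\tilde f\rangle\leq\theta+2q^{2n-2}<k.$$

\smallskip\noindent{\bf Case 2.} Let $q=2$, so that $\theta=N-1$ and $3N+1=2^{2n}$. If $s$ of the lines through $A\in\XX$ have weight one, then $k=(T\one)(A)=4(N-s)+s=\theta+2^{2n}-3s$. Hence $s=\frac13\big(2^{2n-1}+(-2)^{n-1}\big)$ does not depend on $A$, and $s<2^{2n-2}$. A line of weight one has at most one point in $\XX$, so $\langle Tf,f\rangle=2\langle S\tilde f,\tilde f\rangle-s$ by (\ref{forms}). Now (\ref{Sbound}) gives
\[\theta<\theta+2^{2n-2}-s\leq\langle Tf,f\rangle\leq\theta+2^{2n-1}-s<k.\qedhere\]
\end{proof}

The last lemma transfers this information to adjacency preservers, by the argument of~\cite{roberson}.

\begin{lemma}\label{pullback}
If $\Phi:\XX\to\XX$ preserves adjacency, then $T(f\circ\Phi)=(Tf)\circ\Phi$ for all $f\in W$.
\end{lemma}
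\begin{proof}
For $A,B\in\XX$ put $K(A,B):=\sum_{\bu\neq 0}\inv{g_{\bu}(A)}\,g_{\bu}(B)$, where the bar is complex conjugation. Since $A$ and $B$ have rank $n$, formula (\ref{gauss1}) gives
$$K(A,B)=(-q)^{2n-\rank(A-B)}-1-2\delta\big((-q)^n-1\big)+\delta^2(q^{2n}-1).$$
This depends only on $\rank(A-B)$. Let $L:=T-\theta I$. If $L_{A,B}\neq 0$, then $A$ and $B$ are equal or adjacent, so $K(\Phi(A),\Phi(B))=K(A,B)$. Consequently, by Lemma~\ref{eigen},
\begin{align*}
\sum_{\bu\neq 0}\langle L(g_{\bu}\circ\Phi),g_{\bu}\circ\Phi\rangle
&=\sum_{A,B\in\XX}L_{A,B}\,K(\Phi(A),\Phi(B))\\
&=\sum_{A,B\in\XX}L_{A,B}\,K(A,B)=\sum_{\bu\neq 0}\langle Lg_{\bu},g_{\bu}\rangle=0.
\end{align*}
As $L$ is positive semidefinite by Lemma~\ref{least}, $L(g_{\bu}\circ\Phi)=0$ for all $\bu\neq 0$. So the claim holds for $f=g_{\bu}$, where both sides equal $\theta(g_{\bu}\circ\Phi)$. It also holds for $f=\one$, where both sides equal $k\one$. These functions span $W$.
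\end{proof}

It remains to apply Lemma~\ref{pullback} to a function that singles out one neighbor of a given vertex.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi:\XX\to\XX$ preserve adjacency, let $A\in\XX$, and let $C\in\XX$ be adjacent to $\Phi(A)$. We show that $C$ lies in the image of $\Phi$.

For any $D\in\HH$, invertible or not, (\ref{gauss1}) shows that the function
$$\rho_D(B):=(-q)^{-\rank(B-D)}=q^{-2n}\sum_{\bu\in\Fq^n}f_{\bu}(-D)f_{\bu}(B)\qquad(B\in\XX)$$
belongs to $W$. Let $\ell$ be the line through $\Phi(A)$ and $C$, and put
$$h:=\rho_C+\sum_{D\in\ell}\rho_D\in W.$$
Suppose that $B\in\XX$ is equal or adjacent to $\Phi(A)$. If $B\in\ell$, then $\sum_{D\in\ell}\rho_D(B)=1-\frac{q-1}{q}=\frac1q$, so $h(C)=1+\frac1q$, and $h(B)=0$ for $B\neq C$. If $B\notin\ell$, then (\ref{ranktwo}) gives $h(B)=\frac1{q^2}-\frac1q+\frac{q-1}{q^2}=0$. Thus, among $\Phi(A)$ and its neighbors, $C$ is the only vertex at which $h$ is nonzero. By Lemma~\ref{pullback} and (\ref{support}),
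$$\sum_{B\in\XX}T_{A,B}\,h(\Phi(B))=(Th)(\Phi(A))=T_{\Phi(A),C}\,h(C)\neq 0.$$
So $h(\Phi(B))\neq 0$ for some $B$ that is equal or adjacent to $A$. Then $\Phi(B)$ is equal or adjacent to $\Phi(A)$, which forces $\Phi(B)=C$.

The image of $\Phi$ therefore contains all neighbors of each of its vertices. Since $\XX$ is connected by Lemma~\ref{least}, $\Phi$ is surjective. As $\XX$ is finite, $\Phi$ permutes the vertices, hence also the edges, and so it is an automorphism.
\end{proof}

\end{document}
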